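\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\na}{\nabla}
\newcommand{\db}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\End}{\operatorname{End}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf\Large Purity of Atiyah and Chern residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

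\begin{document}
\maketitle

In \cite{Bo}, R.~Bott showed that the characteristic classes of the normal
bundle of a holomorphic foliation vanish in degrees larger than its
codimension. M.~Abate, F.~Bracci, T.~Suwa and F.~Tovena \cite{ABST} proved a
version of this for Atiyah classes, the characteristic classes in Dolbeault
cohomology introduced in \cite{At}, which requires no integrability. Namely,
let $F$ be a non-singular distribution of rank $r$ and corank $q=n-r$ on a
complex manifold of dimension $n$. If a vector bundle $E$ has a holomorphic
partial connection along $F$, then its Atiyah forms of degree $p>q$ vanish.
In this paper we show that the Atiyah classes still vanish, in the same range
of degrees, when $F$ and the partial connection are defined only outside an
analytic set of codimension at least $q+2$. We also prove the corresponding
statement for Chern classes.

For non-singular distributions, cohomological forms of the vanishing theorem
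go back to \cite{BB1} and \cite{CL}. The Chern forms vanish for $p>q+[r/2]$ by
\cite[Theorem 6.1]{ABT}, and for $p>q$ if $F$ is involutive and the partial
connection is flat. In the presence of a singular set $S$, these theorems
localize the classes at $S$ and produce residues; see \cite{BB2}, \cite{LS},
\cite{Su1}, \cite{ABST}, and \cite{CS} for Bott--Chern classes.

A residue of degree $p$ vanishes for dimensional reasons if $p<\codim S$; see
\cite{KLW} for a form of this principle for Baum--Bott currents. When
$\codim S\ge q+2$, this takes care of the classes of degree $q+1$ and of their
multiples, and hence of line bundles. It says nothing about a class such as
$c^p(E)$ with $p\ge\codim S$. The case $q=0$ is settled in \cite[\S8]{ABST},
for normal bundles, by extending the connection across $S$. Bott vanishing in
Hodge cohomology for foliations with small singular set is also studied, in
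any characteristic, in \cite{FMST}. As for non-zero residues, the Baum--Bott
residues of degree $q+1$ can be computed at generic points of the components
of codimension $q+1$ (\cite[Theorem 3]{BB2}, \cite{CoL}).

We prove that, for an arbitrary vector bundle $E$, the components of $S$ of
codimension at least $q+2$ contribute nothing in any degree. This holds for
Atiyah residues and for Chern residues, with no compactness or K\"ahler
hypothesis and with no growth condition on the partial connection near $S$.
In particular, if one Atiyah class of degree $p>q$ is non-zero, then
$\dim S\ge r-1$, whereas the dimensional argument only gives $\dim S\ge n-p$.
If $\codim S\ge q+1$, we show that the Atiyah residues of all degrees are
determined by a single class, which can be computed at generic points of $S$.

The bound $q+2$ on the codimension and the bounds $q$ and $q+[r/2]$ on the
degree are optimal for all $n$ and $r$. One may still ask whether the last
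bound improves on compact manifolds, as it does on compact K\"ahler ones. We
show that it does not if $r$ is odd or $r\le 2n/3$, and that it improves by
exactly one if $r=n$ is even. For even $r$ with $2n/3<r<n$, one degree remains
undecided.

In Section 1 we recall the localized classes, and in Section 2 we prove an
extension lemma based on a theorem of G.~Scheja. The vanishing theorems are
proved in Section 3 for Atiyah classes and in Section 4 for Chern classes. In
Section 5 we apply them to residues and to the Camacho--Sad action. Section 6
contains the examples.

\section{Partial connections and localized classes}

Throughout, $M$ is a connected complex manifold of dimension $n$ and $E$ is a
holomorphic vector bundle on $M$. We fix a closed set $S\ne M$, put
$U=M\sm S$, and let $F$ be a holomorphic subbundle of $TU$ of rank $r\ge1$. We
write $q=n-r$. The space of smooth $(a,j)$-forms on an open set $O$ with
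values in a holomorphic vector bundle $G$ is denoted by $A^{a,j}(O,G)$. We say
that a form has \emph{level at most $j$} if it has no component of type
$(a,j')$ with $j'>j$.

\subsection{Characteristic forms}

A connection for $E$ is \emph{of type $(1,0)$} if its matrices $\Theta$ in
holomorphic frames are of type $(1,0)$. Its curvature
$K=d\Theta+\Theta\wedge\Theta$ then has no $(0,2)$-part, and its $(1,1)$-part
is the $\db$-closed form $R=\db\Theta$. The forms $K$ and $R$ of a connection
$\na_i$ are denoted by $K_i$ and $R_i$.

Products of $\End E$-valued forms written without a wedge sign are taken in
the symmetric algebra of $\End E$. They are thus graded commutative, and a
product of $m$ factors has values in the symmetric power $S^m\End E$. We keep
the wedge sign for matrix products.

Let $\vp$ be a homogeneous polynomial of degree $p$ in the Chern classes.
Polarizing the corresponding invariant polynomial, with its factor
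$(\sqrt{-1}/2\pi)^p$, gives a linear form $\tp$ on $S^p\End E$. The Chern form
and the Atiyah form of $\na$ are
\[
\vp(\na)=\tp(K^p),\qquad \vp^A(\na)=\tp(R^p).
\]
Their classes are $\vp(E)\in H^{2p}(M,\C)$ and
$\vp^A(E)\in H^{p,p}_{\db}(M)$.

For two $(1,0)$-connections put $\theta_{01}=\na_1-\na_0$, so that
$\db\theta_{01}=R_1-R_0$. If $K_s$ is the curvature of $\na_0+s\theta_{01}$,
the difference form
\[
\vp(\na_0,\na_1)=p\int_0^1\tp(\theta_{01}K_s^{p-1})\,ds
\]
is alternating and satisfies $d\vp(\na_0,\na_1)=\vp(\na_1)-\vp(\na_0)$. Let
$h_m$ denote the sum of all monomials of degree $m$ in the given variables,
with $h_{-1}=0$. Since $p\int_0^1((1-s)x+sy)^{p-1}ds=h_{p-1}(x,y)$, the
$(p,p-1)$-component of the difference form is
\begin{equation}\label{diffA}
\vp^A(\na_0,\na_1)=\tp\bigl(\theta_{01}\,h_{p-1}(R_0,R_1)\bigr).
\end{equation}

\subsection{Localization}

\begin{definition}
A \emph{holomorphic partial connection} along $F$ is a $\C$-linear sheaf map
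$\delta\colon\mathcal O(E|_U)\to\mathcal O(F^*\otimes E|_U)$ such that
$\delta(fe)=df|_F\otimes e+f\delta e$. If $F$ is involutive, $\delta$ is
\emph{flat} when $\delta_{[u,v]}=[\delta_u,\delta_v]$ for all holomorphic
sections $u,v$ of $F$. An \emph{$F$-connection} is a $(1,0)$-connection for
$E|_U$ that agrees with $\delta$ along $F$.
\end{definition}

We fix such a $\delta$. Using a partition of unity, we choose an
$F$-connection $\na_0$ on $U$ and a $(1,0)$-connection $\na_1$ on $M$.

Let $I$ be the ideal of smooth forms on $U$ generated by the $(1,0)$-forms
that annihilate $F$. It is locally generated by $q$ one-forms, so $I^{q+1}=0$.
The difference of two $F$-connections has entries in $I$. So does $R_0$,
because the matrix of $\na_0$ takes holomorphic values on holomorphic sections
of $F$. The next lemma collects the known consequences (\cite[\S6]{ABST},
\cite[Theorem 6.1]{ABT}, \cite{BB2}).

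\begin{lemma}\label{forms}
Every product of entries of $K_0$ and of $(1,0)$-forms has level at most $q$,
and $R_0^{q+1}=0$. In particular $\vp^A(\na_0)=0$ for $p>q$. Moreover,
$\vp(\na_0)=0$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $p>q+[r/2]$;
\item[\rm(b)] $p>q$, $F$ is involutive and $\delta$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
In such a product, each antiholomorphic differential comes from an entry of
$R_0$, and these entries lie in $I$. This gives the first assertions. In case
(a) we have $2p>n+q$, and a form of degree $2p$ and level at most $q$ is zero.
In case (b) all the entries of $K_0$ lie in $I$.
\end{proof}

The relative Dolbeault cohomology $H^{a,j}(M,U;G)$ is that of the complex
\[
A^{a,j}(M,G)\oplus A^{a,j-1}(U,G),\qquad \bar D(x,y)=(\db x,\;x|_U-\db y).
\]
This is the relative \v Cech--Dolbeault cohomology of \cite{ABST} for the
covering $\{U,M\}$. It is canonically the local cohomology
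$H^j_S(M,\Omega^a\otimes G)$ (see \cite{Su2}), so it satisfies excision and
has the exact sequences of pairs and triples. We omit $G$ when it is the
trivial line bundle. Replacing $\db$ by $d$ gives a differential $D$ and the
relative cohomology $H^*(M,U)$ with complex coefficients.

For $p>q$, the \emph{localized Atiyah class} is
\[
\vp^A_S(E,\delta)=\bigl[(\vp^A(\na_1),\vp^A(\na_0,\na_1))\bigr]\in H^{p,p}(M,U).
\]
Whenever $\vp(\na_0)=0$ we also have the \emph{localized Chern class}
\[
\vp_S(E,\na_0)=\bigl[(\vp(\na_1),\vp(\na_0,\na_1))\bigr]\in H^{2p}(M,U).
\]
They map to $\vp^A(E)$ and $\vp(E)$. When $S$ is a compact analytic set, the
residues are by definition their images under the Alexander homomorphisms
(\cite[\S4]{ABST}, \cite{Su1}).

\section{Negligible sets}

\begin{definition}
The closed set $S$ is \emph{$q$-negligible} in $M$ if $H^{a,j}(M,U;G)=0$ for
all $a$, all $j\le q+1$ and all holomorphic vector bundles $G$ on $M$.
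\end{definition}

\begin{theorem}[Scheja \cite{Sc}]\label{scheja}
Let $S$ be an analytic set of codimension at least $c$ in a complex manifold
$M$, and let $\mathcal G$ be a locally free sheaf on $M$. The restriction
$H^j(M,\mathcal G)\to H^j(M\sm S,\mathcal G)$ is bijective for $j\le c-2$ and
injective for $j=c-1$. Equivalently, $H^j_S(M,\mathcal G)=0$ for $j<c$.
\end{theorem}

Thus an analytic set of codimension at least $q+2$ is $q$-negligible.

\begin{remark}
Negligible sets may have interior points. If $B$ is a closed ball in a
coordinate chart, then $H^j_B(M,\mathcal G)=0$ for $j<n$
(see \cite[Ch.~I]{BS}). Hence a finite disjoint union of such balls is
$q$-negligible as soon as $r\ge2$.
\end{remark}

We need to pass from $\db$ to more general differentials. Let $G^i$,
$i\in\Z$, be holomorphic vector bundles on $M$, and put
\[
C^t(O)=\bigoplus_{0\le a,j\le n}A^{a,j}(O,G^{t-a-j}).
\]
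Let $\Delta\colon C^t\to C^{t+1}$ be a differential operator on $M$ with
$\Delta^2=0$ and
\begin{equation}\label{shape}
\Delta=\db+\nu+\Delta',
\end{equation}
where $\nu$ raises both $a$ and $j$ by one and $\Delta'$ preserves $j$. On
pairs $(x,y)\in C^t(M)\oplus C^{t-1}(U)$ we set
$\Delta(x,y)=(\Delta x,\;x|_U-\Delta y)$. The component of type $(a,j)$ of a
pair is $(x^{a,j},y^{a,j-1})$. Accordingly, the pair has level at most $j$ if
$x$ has level at most $j$ and $y$ has level at most $j-1$.

\begin{lemma}\label{extension}
If $S$ is $q$-negligible, every $\Delta$-closed pair of level at most $q+1$ is
the image under $\Delta$ of a pair of level at most $q$.
\end{lemma}

\begin{proof}
On pairs, $\Delta$ is the sum of $\bar D$, of a term raising $a$ and $j$ by
one, and of a term preserving $j$. Let $z\neq0$ be a closed pair of level at
most $q+1$. Among its non-zero components $z^{a,j}$, take the one with $j$
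largest and, for this $j$, with $a$ smallest. The component of type $(a,j+1)$
of $\Delta z$ is then $\bar Dz^{a,j}$, which must vanish. Since $j\le q+1$, we
have $z^{a,j}=\bar Dw$ for a pair $w$ of type $(a,j-1)$. (In particular $j=0$
cannot occur.)

Subtracting $\Delta w$ from $z$ removes the component $z^{a,j}$. Apart from
this, it changes only the component of type $(a+1,j)$ and components of level
at most $j-1$. As $a\le n$, after finitely many such steps we reach zero. Each
$w$ that we used has level at most $q$.
\end{proof}

\section{A vanishing theorem for Atiyah classes}

The idea is to localize the $(q+1)$-st power of the curvature before applying
any invariant polynomial. For two $(1,0)$-connections $\na_i$ and $\na_k$ put
\[
\tau_{ik}=\theta_{ik}\,h_q(R_i,R_k),\qquad\text{so that}\qquad
\db\tau_{ik}=R_k^{q+1}-R_i^{q+1}.
\]
Since $R_0^{q+1}=0$, the pair $(R_1^{q+1},\tau_{01})$ is $\bar D$-closed.

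\begin{definition}
We denote the class of $(R_1^{q+1},\tau_{01})$ by
\[
\rho(E,\delta)\in H^{q+1,q+1}(M,U;S^{q+1}\End E).
\]
\end{definition}

Relative classes can be multiplied by $\db$-closed forms on $M$, by the rule
$(x,y)\,\omega=(x\omega,y\omega)$.

\begin{proposition}\label{factor}
The class $\rho(E,\delta)$ does not depend on $\na_0$ and $\na_1$. For every
$\vp$ of degree $p>q$,
\begin{equation}\label{formula}
\vp^A_S(E,\delta)=\tp\bigl(\rho(E,\delta)\,R_1^{\,p-q-1}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The identity $(y-x)h_{q-1}(x,y,z)=h_q(y,z)-h_q(x,z)$ shows that any three
$(1,0)$-connections satisfy
\begin{equation}\label{three}
\tau_{ik}+\tau_{kl}-\tau_{il}=\db\tau_{ikl},\qquad
\tau_{ikl}=\theta_{ik}\,\theta_{kl}\,h_{q-1}(R_i,R_k,R_l).
\end{equation}
Replacing $\na_1$ by another connection $\na_2$ on $M$ therefore changes the
cocycle by $\bar D(\tau_{12},\tau_{012})$. If $\na_3$ is another
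$F$-connection, then $\tau_{30}$ has entries in $I^{q+1}=0$. So replacing
$\na_0$ by $\na_3$ changes the cocycle by $\bar D(0,\tau_{301})$.

Finally, $R_0^{q+1}=0$ gives
$h_{p-1}(R_0,R_1)=h_q(R_0,R_1)\,R_1^{p-q-1}$. By \eqref{diffA}, the equality
\eqref{formula} holds already for the cocycles.
\end{proof}

\begin{theorem}\label{mainA}
Suppose that $S$ is an analytic set of codimension at least $q+2$ or, more
generally, that $S$ is $q$-negligible. If $E$ has a holomorphic partial
connection $\delta$ along a distribution of corank $q$ on $M\sm S$, then
\[
\vp^A_S(E,\delta)=0\qquad\text{and}\qquad
\vp^A(E)=0\ \text{ in }H^{p,p}_{\db}(M)
\]
for every $\vp$ of degree $p>q$. If $M$ is compact K\"ahler, then also
$\vp(E)=0$.
\end{theorem}

\begin{proof}
The group containing $\rho(E,\delta)$ is zero, so the first assertions follow
from \eqref{formula}. On a compact K\"ahler manifold, the Hodge decomposition
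identifies $\vp^A(E)$ with $\vp(E)$ (\cite[\S1.3]{ABST}).
\end{proof}

\begin{remark}
The group $H^{p,p}(M,U)$ containing $\vp^A_S(E,\delta)$ need not vanish. For
instance, it is infinite dimensional if $S$ is a point and $p=n$.
\end{remark}

\section{A vanishing theorem for Chern classes}

The preceding argument does not apply to $d$, because $\End E$-valued forms
do not form a complex under a connection that is not flat. We use instead the
whole Chern--Weil homomorphism of $\na_0$, and extend it across $S$, up to
homotopy, as a chain map. The extension is not required to be multiplicative.
The idea that chain maps from the Weil algebra suffice to compute
characteristic classes is due to A.~Alekseev and E.~Meinrenken \cite{AM}; we
prove what we need directly.

\begin{theorem}\label{mainC}
Under the hypotheses of Theorem~\ref{mainA}, let $\vp$ have degree $p$.
\begin{enumerate}
\item[\rm(1)] The class $\vp(E)$ is represented by a closed form on $M$ of
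level at most $q$.
\item[\rm(2)] If $\vp(\na_0)=0$ for an $F$-connection $\na_0$, then
$\vp_S(E,\na_0)=0$ in $H^{2p}(M,M\sm S)$, and $\vp(E)=0$ in $H^{2p}(M,\C)$.
\end{enumerate}
In particular, the conclusion of {\rm(2)} holds for $p>q+[r/2]$. It holds for
$p>q$ if $F$ is involutive and $\delta$ is flat.
\end{theorem}

We first set up the complex to which Lemma~\ref{extension} will be applied.
Consider the graded holomorphic bundle of algebras
\[
W=\bigoplus_{m\ge0}W^m,\qquad
W^m=\bigoplus_{i+2k=m}\Lambda^i(\End E)^*\otimes S^k(\End E)^*.
\]
Let $\mathcal A$ be the sheaf of smooth forms on $M$, and let $\mathcal B$ be
the sheaf of smooth $W$-valued forms. The latter is a graded commutative
$\mathcal A$-algebra. The identity of $\End E$ determines two global sections
$\xi$ and $\kappa$ of $\mathcal B\otimes\End E$, of degrees $1$ and $2$. In a
holomorphic frame of $E$ they are matrices whose entries freely generate
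$\mathcal B$ over $\mathcal A$.

Let $\Theta$ be the matrix of $\na_1$ in this frame, and put
$\alpha=\Theta+\xi$. We extend $d$ to a derivation of $\mathcal B$ by
\begin{equation}\label{weil}
d\alpha=\kappa-\alpha\wedge\alpha,\qquad
d\kappa=\kappa\wedge\alpha-\alpha\wedge\kappa.
\end{equation}
Under a change of frame, $\alpha$ and $\kappa$ transform as a connection
matrix and a curvature matrix. Hence this derivation is globally defined, and
\eqref{weil} gives $d^2=0$ at once. The first equation can be rewritten as
\begin{equation}\label{weil2}
d\xi=\kappa-\xi\wedge\xi-\Theta\wedge\xi-\xi\wedge\Theta-K_1.
\end{equation}

Set $\kappa_s=(1-s)K_1+s\kappa+(s^2-s)\,\xi\wedge\xi$, which is the curvature
of $\Theta+s\xi$, and
\[
P=\tp(\kappa^p),\qquad T=p\int_0^1\tp(\xi\,\kappa_s^{p-1})\,ds .
\]
These are global sections of $\mathcal B$, and $P$ is a section of $W^{2p}$.
The usual Chern--Weil computation, which is valid in any commutative
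differential graded algebra, gives
\begin{equation}\label{trans}
dP=0,\qquad dT=P-\vp(\na_1).
\end{equation}

Let $C^t(O)$ be the space of sheaf maps
$\Phi\colon\mathcal B|_O\to\mathcal A|_O$ of degree $t$ such that
$\Phi(\omega b)=(-1)^{t\deg\omega}\omega\,\Phi(b)$ for $\omega$ in
$\mathcal A$. It is a complex with differential
\[
\Delta\Phi=d\circ\Phi-(-1)^t\,\Phi\circ d.
\]
A map $\Phi$ is determined by its values on sections of $W$. Thus
\[
C^t(O)=\bigoplus_{a,j}A^{a,j}(O,G^{t-a-j}),
\]
where $G^{-m}=(W^m)^*$ for $m\ge0$ and $G^i=0$ for $i>0$.

\begin{lemma}\label{hasshape}
The differential $\Delta$ has the form \eqref{shape}.
\end{lemma}

\begin{proof}
We evaluate $\Delta\Phi$ on a monomial $w$ in the entries of $\xi$ and
$\kappa$; these monomials form a holomorphic frame of $W$. The term
$d(\Phi(w))$ contributes $\db$ and an operator preserving $j$. In
\eqref{weil2} and in the second equation of \eqref{weil}, all the coefficients
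have level $0$, except for the part $R_1$ of $K_1$. Hence $\Phi(dw)$
contributes an operator preserving $j$ and an operator $\nu$ given by
multiplication by entries of $R_1$, which have type $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Let $\Phi_0\in C^0(U)$ be the homomorphism of $\mathcal A$-algebras given by
\[
\xi\longmapsto\na_0-\na_1,\qquad \kappa\longmapsto K_0 .
\]
It sends $\alpha$ to the matrix of $\na_0$, and the equations \eqref{weil} to
the structure equation and the Bianchi identity. Hence $\Delta\Phi_0=0$. Also
\[
\Phi_0(1)=1,\qquad \Phi_0(P)=\vp(\na_0),\qquad \Phi_0(T)=-\vp(\na_0,\na_1).
\]
By Lemma~\ref{forms}, $\Phi_0$ has level at most $q$. So $(0,\Phi_0)$ is a
closed pair of level at most $q+1$. By Lemmas \ref{extension} and
\ref{hasshape}, there are $\Phi\in C^0(M)$ of level at most $q$ and
$\Psi\in C^{-1}(U)$ of level at most $q-1$ such that
\begin{equation}\label{homotopy}
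d\circ\Phi=\Phi\circ d,\qquad \Phi|_U=\Phi_0+d\circ\Psi+\Psi\circ d .
\end{equation}
We have $\Psi(1)=0$ for degree reasons. The function $\Phi(1)$ is therefore
equal to $1$ on $U$. As it is closed and $M$ is connected, $\Phi(1)=1$ on $M$.

Put $\psi=\Phi(P)$ and $\gamma=\Psi(P)$. Since $P$ is a section of $W$, these
forms have levels at most $q$ and $q-1$, respectively. By \eqref{trans} and
\eqref{homotopy}, $\psi$ is closed and
\begin{equation}\label{one}
d\Phi(T)=\psi-\vp(\na_1).
\end{equation}
This proves (1).

Next, $\Psi(\vp(\na_1))=\vp(\na_1)\wedge\Psi(1)=0$, so that $\Psi(dT)=\gamma$.
Applying the second equation in \eqref{homotopy} to $T$, we get
\begin{equation}\label{two}
\Phi(T)|_U=-\vp(\na_0,\na_1)+d\Psi(T)+\gamma .
\end{equation}
Together, \eqref{one} and \eqref{two} say that
\[
\bigl(\vp(\na_1),\vp(\na_0,\na_1)\bigr)+D\bigl(\Phi(T),\Psi(T)\bigr)=(\psi,\gamma).
\]
If $\vp(\na_0)=0$, the left-hand side is a cocycle representing
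$\vp_S(E,\na_0)$. The right-hand side has level at most $q$. It is thus a
coboundary, by Lemma~\ref{extension} applied to the de~Rham complex, with
$\nu=0$ and $\Delta'=\partial$. This proves (2). The last assertions follow
from Lemma~\ref{forms}.
\end{proof}

For full connections, compactness gives one more degree.

\begin{corollary}\label{half}
Let $M$ be compact. If $E$ has a holomorphic connection outside an analytic
set of codimension at least two, then $\vp(E)=0$ for every $\vp$ of degree
$p\ge n/2$.
\end{corollary}

\begin{proof}
Here $q=0$, and only the case $2p=n$ is not covered by Theorem~\ref{mainC}. In
that case $\vp(E)$ is represented by a closed $(n,0)$-form $\psi$. Let
$\bar\vp$ be the polynomial with conjugate coefficients. Since Chern classes
are real, $\psi\wedge\bar\psi$ represents $(\vp\bar\vp)(E)$, which vanishes by
Theorem~\ref{mainC}. Thus $\int_M\psi\wedge\bar\psi=0$, and $\psi=0$.
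\end{proof}

\section{Residues of singular distributions}

Now let $S$ be an arbitrary proper analytic subset of $M$, for instance the
singular set of a distribution of rank $r$. We denote by $S'$ the union of the
irreducible components of $S$ of codimension at most $q+1$, that is, of
dimension at least $r-1$.

\begin{theorem}\label{purity}
In the above situation:
\begin{enumerate}
\item[\rm(1)] The class $\rho(E,\delta)$ is the image of a unique class
\[
\rho'\in H^{q+1,q+1}(M,M\sm S';S^{q+1}\End E).
\]
For every $\vp$ of degree $p>q$, the class $\vp^A_S(E,\delta)$ is the image of
$\tp(\rho'R_1^{p-q-1})\in H^{p,p}(M,M\sm S')$.
\item[\rm(2)] If $\vp(\na_0)=0$, then $\vp_S(E,\na_0)$ lies in the image of
$H^{2p}(M,M\sm S')$. If moreover $S$ is compact, the Chern residue lies in the
image of $H_{2n-2p}(S',\C)\to H_{2n-2p}(S,\C)$.
\end{enumerate}
In particular, all the residues vanish at a compact connected component of $S$
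of dimension less than $r-1$.
\end{theorem}

\begin{proof}
The manifold $M'=M\sm S'$ is connected, and $S\sm S'$ is $q$-negligible in it.
Hence $H^{q+1,j}(M',U;S^{q+1}\End E)=0$ for $j=q$ and $j=q+1$. The exact
sequence of the triple $(M,M',U)$ gives the existence and uniqueness of
$\rho'$, and (1) follows from \eqref{formula}.

By Theorem~\ref{mainC} applied on $M'$, the class $\vp_S(E,\na_0)$ restricts
to zero in $H^{2p}(M',U)$. So (2) follows from the exact sequence of the same
triple and from Alexander duality. The last assertion follows by excision.
\end{proof}

The class $\rho(E,\delta)$, which by \eqref{formula} gives the Atiyah residues
of all degrees, can be found by a local computation.

\begin{proposition}\label{generic}
Suppose that $\codim S\ge q+1$, and let $Z\subset S$ be any analytic set of
codimension at least $q+2$ in $M$. Then $\rho(E,\delta)$ is determined by its
restrictions to arbitrarily small neighborhoods $O$ of the points of $S\sm Z$.
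On such an $O$ it is represented by
\[
\bigl(0,\,-\Theta_0\,(\db\Theta_0)^q\bigr),
\]
where $\Theta_0$ is the matrix of any $F$-connection on $O\sm S$ in a
holomorphic frame of $E|_O$.
\end{proposition}

\begin{proof}
Put $\mathcal G=\Omega^{q+1}\otimes S^{q+1}\End E$. By Theorem~\ref{scheja},
the local cohomology sheaves $\mathcal H^j_S(\mathcal G)$ vanish for $j\le q$.
Hence $H^{q+1}_{S\cap O}(O,\mathcal G)=\Gamma(O,\mathcal H_S^{q+1}(\mathcal G))$
for every open set $O$. A class in $H^{q+1}_S(M,\mathcal G)$ whose germs
vanish on $S\sm Z$ thus restricts to zero on $M\sm Z$. It then comes from
$H^{q+1}_Z(M,\mathcal G)$, which is zero. For the last assertion, use
Proposition~\ref{factor} on $O$, taking the trivial connection as $\na_1$.
\end{proof}

\begin{example}
Let $q\ge1$ and $\codim S\ge q+1$. Suppose that $TM|_O$ has a holomorphic
frame $u_0,\dots,u_q,v_1,\dots,v_{r-1}$, and that $F$ is spanned on $O\sm S$
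by the $v_k$ and by $v=\sum f_iu_i$, where the $f_i$ are holomorphic with
common zero set $S\cap O$. Let $\zeta_0,\dots,\zeta_q,\chi_1,\dots,\chi_{r-1}$
be the dual frame. The matrices $A$ of $\delta_v$ and $B_k$ of $\delta_{v_k}$
extend holomorphically to $O$. We may take
\[
\Theta_0=A\beta+\sum_kB_k\chi_k,\qquad
\beta=\frac{\sum_i\bar f_i\zeta_i}{\sum_i|f_i|^2}.
\]
Then $\db\Theta_0=A\,\db\beta$, and the terms of $\Theta_0(\db\Theta_0)^q$
containing the $B_k$ are $\db$-exact. So $\rho(E,\delta)$ is represented on
$O$ by the Bochner--Martinelli type cocycle
\[
\bigl(0,\,-A^{q+1}\,\beta\wedge(\db\beta)^q\bigr),
\]
where $A^{q+1}$ is the symmetric power.
\end{example}

We turn to the Camacho--Sad action. Let $\mathcal F$ be a singular
distribution of rank $r$ on $M$, with singular set $S(\mathcal F)$. Let $V$ be
a connected submanifold of dimension $m$, not contained in $S(\mathcal F)$, to
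which $\mathcal F$ is tangent. Put $\Sigma=V\cap S(\mathcal F)$. On
$V\sm\Sigma$, the Lie bracket defines a holomorphic partial connection for the
normal bundle $N_V$ along $\mathcal F|_V$ (\cite[\S7]{ABST}). By the Jacobi
identity, it is flat if $\mathcal F$ is involutive. Theorems \ref{mainA} and
\ref{mainC}, applied on $V$, give the following.

\begin{corollary}
If $\Sigma$ has codimension at least $m-r+2$ in $V$, then $\vp^A(N_V)=0$ for
every $\vp$ of degree $p>m-r$. If in addition $V$ is compact K\"ahler or
$\mathcal F$ is involutive, then $\vp(N_V)=0$ in the same range.
\end{corollary}

For $r=m$ this is the vanishing result of \cite[\S8]{ABST}, and for
$\Sigma=\emptyset$ it contains that of \cite[\S7]{ABST}.

\section{Examples}

We first show that the hypotheses of Theorems \ref{mainA} and \ref{mainC}
cannot be relaxed.

\begin{example}
Let $S\subset\PP^n$ be a linear subspace of codimension $q+1$, and let
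$\pi\colon U\to\PP^q$ be the projection from $S$. Since
$\mathcal O(1)|_U=\pi^*\mathcal O(1)$, this bundle has a flat partial
connection along the fibers of $\pi$. The $p$-th powers of its first Atiyah
class and of its first Chern class are non-zero for all $p\le n$. So, in
codimension $q+1$, the vanishing fails in every degree $q<p\le n$.

The pull-back of $\mathcal O(1)$ to $\PP^q\times\PP^r$ shows that $p>q$ cannot
be replaced by $p\ge q$. Finally, the ideal sheaf of a point of $\PP^2$ is
trivial away from that point and has non-zero second Chern class. Thus $E$
cannot be replaced by an arbitrary coherent sheaf, and we make no claim about
the Baum--Bott residues of a normal sheaf that is not locally free.
\end{example}

In the remaining examples $S$ is empty. We use the following standard
construction.

\begin{lemma}\label{line}
Let $\sigma$ be a closed complex $2$-form on $M$ with integral class and with
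$\sigma^{0,2}=0$. Suppose that the contraction of $\sigma^{1,1}$ with every
vector in $F$ is zero. Then there is a holomorphic line bundle $L$ with
$c^1(L)=[\sigma]$ that has a holomorphic partial connection along $F$.
\end{lemma}

\begin{proof}
Take a smooth line bundle with class $[\sigma]$. Adding a $1$-form to any
connection, we obtain a connection $\na$ with $c^1(\na)=\sigma$. As
$\sigma^{0,2}=0$, its $(0,1)$-part is a holomorphic structure. If $\Theta$ is
the connection form in a holomorphic frame, then $\db\Theta$ is a constant
multiple of $\sigma^{1,1}$. So $\Theta(v)$ is holomorphic for every
holomorphic section $v$ of $F$.
\end{proof}

We denote by $\omega_q$ the Fubini--Study form representing the hyperplane
class of $\PP^q$.

\begin{example}
On $(\C^*)^r\times\PP^q$, let $F$ be tangent to the first factor and take
\[
\sigma=\omega_q-\frac1{4\pi^2}\sum_{i=1}^{[r/2]}
\frac{dz_{2i-1}}{z_{2i-1}}\wedge\frac{dz_{2i}}{z_{2i}} .
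\]
Then $c^1(L)^{q+[r/2]}\ne0$. So the bound $q+[r/2]$ is optimal for all $n$ and
$r$.
\end{example}

Compact examples are harder to find, since by Theorem~\ref{mainA} they cannot
be K\"ahler. We give two constructions.

\begin{proposition}\label{Y}
For each $k\ge0$ there are a compact complex manifold $Y_k$ of dimension
$2k+1$ and a line bundle $L$ on it, with a holomorphic connection, such that
$c^1(L)^k\neq0$.
\end{proposition}

\begin{proof}
Let $C=\C/\Z[\sqrt{-1}]$. On $C^{2k}$, with coordinates
$z_j=x_j+\sqrt{-1}\,y_j$, put
\[
\sigma=\sum_{i=1}^kdz_{2i-1}\wedge dz_{2i},\qquad
\eta=-\re\sum_{i=1}^kdz_{2i-1}\wedge d\bar z_{2i}.
\]
The real and imaginary parts of $\sigma+\eta$ are
\[
-2\sum_i dy_{2i-1}\wedge dy_{2i}\qquad\text{and}\qquad
\sum_i(dx_{2i-1}\wedge dy_{2i}+dy_{2i-1}\wedge dx_{2i}).
\]
They are integral. Hence there is a principal $C$-bundle $Y_k\to C^{2k}$ with
a connection form $\vartheta$ such that $d\vartheta=\sigma+\eta$. Since
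$\sigma+\eta$ has no $(0,2)$-part, declaring $dz_1,\dots,dz_{2k},\vartheta$ to
be of type $(1,0)$ defines an integrable complex structure on $Y_k$.

On $Y_k$ the class $[\sigma]=-[\eta]$ is integral, and $\sigma$ has type
$(2,0)$. So Lemma~\ref{line} applies with $F=TY_k$. The form $\sigma+\eta$
vanishes on the real subtorus $\{y=0\}$, whose integral cohomology has no
torsion. The bundle is thus trivial over this subtorus, which therefore lifts
to $Y_k$. The integral of $\sigma^k$ over the lift is $k!\neq0$.
\end{proof}

The second construction is modeled on that of the Inoue surfaces \cite{In}.

\begin{proposition}\label{X}
There are a compact complex threefold $X$, a non-singular foliation $F$ of
rank two on $X$, and a line bundle $L$ with a holomorphic partial connection
along $F$, such that $c^1(L)^2\ne0$.
\end{proposition}

\begin{proof}
Choose a matrix in $SL(2,\Z)$ with real eigenvalues $\lambda>1$ and
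$\lambda^{-1}$. It preserves the lattice $\Lambda=\Z[\sqrt{-1}]^2$ in $\C^2$.
Take linear coordinates $(a,b)$ on $\C^2$ in which the matrix is
$\operatorname{diag}(\lambda,\lambda^{-1})$ and $da\wedge db$ is the
determinant form. Let $\Gamma\simeq\Lambda\rtimes\Z$ be the group of
automorphisms of $\Omega=\{(u,v,w)\in\C^3\mid u\ne\bar v\}$ generated by
\[
(u,v,w)\mapsto(u+a,\,v+\bar a,\,w+b),\quad(a,b)\in\Lambda,
\]
and by $g(u,v,w)=(\lambda u,\lambda v,\lambda^{-1}w)$.

Put $x=(u+\bar v)/2$ and $y=(u-\bar v)/2$. Then $(x,w,y)$ identifies $\Omega$
smoothly with $\C^2\times\C^*$. The lattice acts by translation on $(x,w)$ and
fixes $y$, while $g$ multiplies $y$ by $\lambda$. Hence $\Gamma$ acts freely
and properly, and $X=\Omega/\Gamma$ is a compact complex manifold. It is
diffeomorphic to $N\times S^1$, where $N$ is the mapping torus of
$\operatorname{diag}(\lambda,\lambda^{-1})$ acting on $\C^2/\Lambda$.

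The foliation $F=\ker dv$ and the closed form
\[
\sigma=\tfrac12\,(du\wedge dw+dv\wedge d\bar w)
=\re(dx\wedge dw)+\sqrt{-1}\;d\im(y\,dw)
\]
are $\Gamma$-invariant. We have $\sigma^{0,2}=0$, and
$\sigma^{1,1}=\frac12\,dv\wedge d\bar w$ is annihilated by $F$. The form
$y\,dw$ is also invariant. So $\sigma$ is cohomologous on $X$ to
$\re(dx\wedge dw)$, which comes from $N$.

The restriction of $\re(dx\wedge dw)$ to a fiber $\C^2/\Lambda$ is integral,
and its square is a volume form. The monodromy does not have the eigenvalue
$1$ on $H^1$ of the fiber. By the Wang sequence, $H^2(N)$ therefore injects
into $H^2$ of the fiber. It follows that $[\sigma]$ is rational and that
$[\sigma]^2\neq0$. Now apply Lemma~\ref{line} to a suitable integer multiple
of $\sigma$.
\end{proof}

Let $p(n,r)$ be the largest degree of a class $\vp(E)\ne0$ in complex
cohomology, as $M$ ranges over compact manifolds of dimension $n$ and $E$ over
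bundles with a holomorphic partial connection along a non-singular
distribution of rank $r$.

\begin{theorem}\label{compact}
If $r$ is odd or $r\le2n/3$, then $p(n,r)=n-r+[r/2]$. If $n$ is even, then
$p(n,n)=n/2-1$. In the remaining cases, $p(n,r)$ is $n-r/2$ or $n-r/2-1$.
\end{theorem}

\begin{proof}
The upper bounds are given by Lemma~\ref{forms} and Corollary~\ref{half}. For
the lower bounds we take products, with the direct sum of the distributions
and the tensor product of the line bundles, and use the K\"unneth formula. On
projective spaces we use either the zero distribution with $\mathcal O(1)$, or
the whole tangent bundle with the trivial line bundle.

If $r=2k+1$, the manifold $Y_k\times\PP^q$ has $c^1(L)^{q+k}\neq0$. If $r=2k$
and $r\le2n/3$, then $k\le q$, and $X^k\times\PP^{q-k}$ has dimension $n$, a
distribution of rank $2k$, and $c^1(L)^{q+k}\ne0$. For any $r=2k$, the
manifold $Y_{k-1}\times\PP^1\times\PP^q$, with $F$ tangent to the first two
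factors, has $c^1(L)^{q+k-1}\neq0$.
\end{proof}

\begin{remark}
Proposition~\ref{X} shows that, even for foliations on compact manifolds, the
Chern classes need not vanish for $p>q$ if one assumes neither the K\"ahler
condition nor the flatness of $\delta$. We have not been able to determine
$p(n,r)$ for even $r$ with $2n/3<r<n$. The first such case is $(n,r)=(5,4)$.
\end{remark}

\end{document}
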